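\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\title{The minimal flow and Ellis group of $SL(2,\mathbb{Q}_p)$:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Rmk}[Theorem]{Remark}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Fact}[Theorem]{Fact}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{{\mathbb Q}_p}
\newcommand{\Z}{{\mathbb Z}_p}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\N}{\mathbb N}
\newcommand{\pp}{\mathbb P}
\newcommand{\K}{\mathbb K}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}

\DeclareMathOperator{\tp}{tp}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Penazzi, Pillay and Yao describing a minimal subflow and the Ellis group of the action of $SL(2,\Q)$ on its space of types over $\Q$. Each point of the subflow gets two coordinates, a nonalgebraic $1$-type and an element of $\hat\z\times\Z^{*}$, and one matrix computation yields the whole multiplication table. Minimality, the idempotents and the Ellis group $\hat\z\times\Z^{*}$ are read off from the table. No use is made of $NIP$, the theory of generic types, or the Iwasawa decomposition. The table also gives their result on the projective line.
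\end{abstract}

\section{Introduction and preliminaries}

A group $G$ definable in a structure $M$ acts on its type space $S_{G}(M)$. Newelski \cite{Newelski} proposed studying this action by topological dynamics, and conjectured that in tame theories its Ellis group is $G/G^{00}$. Gismatullin, Penazzi and Pillay \cite{GPPI} showed that this fails for $SL(2,\R)$. Penazzi, Pillay and Yao \cite{PPY} then treated $SL(2,\Q)$, where $G/G^{00}$ is trivial and the Ellis group is infinite. The purpose of this paper is to reduce their theorem to one formula.

Let $M$ be the field $\Q$, let $G=SL(2,-)$, let $B$ be its upper triangular subgroup, and let $K$ be the definable subgroup with $K(M)=SL(2,\Z)$. Let $\cI$ be a minimal subflow of $S_{K}(M)$ (there is only one, but we do not need this), and let $q_{0}\in\cI$ be any type infinitesimally close to the identity. Let $p_{0}\in S_{B}(M)$ be the type chosen in \cite{PPY}, which is recalled in Section 2.2, and let $\cJ$ be the closure of its $B(M)$-orbit. We prove the following, where $*$ is the product of types.

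\begin{itemize}
\item The set $\cI*\cJ$ is a minimal subflow of $(G(M),S_{G}(M))$, and so is the universal minimal definable flow of $SL(2,\Q)$. The type $q_{0}*p_{0}$ is an idempotent in it. See Theorems \ref{minimal} and \ref{IJ}.

\item The Ellis group is $q_{0}*\cJ$. It is isomorphic to $\cJ$, and to $\hat\z\times\Z^{*}$. See Theorem \ref{ellis}.
\end{itemize}

These are Theorems 3.4 and 3.7 and Corollary 3.8 of \cite{PPY}, in the numbering of the arXiv version. We get slightly more: the minimal subflow is given there as the closure of $\cI*\cJ$, and this set turns out to be closed already.

The arXiv version of \cite{PPY} names the Ellis group as $\hat\z$. This comes from a slip in its Remark 2.5, where the units are lost in computing $\varprojlim\Q^{*}/(\Q^{*})^{n}$. The journal version has the correct group $\hat\z\times\Z^{*}$. The two are not isomorphic, since $\hat\z$ is torsion-free.

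Let us compare with the existing proofs. The one in \cite{PPY} rests on the Iwasawa decomposition $G=KB$ and on the theory of $NIP$ groups, which supplies finitely satisfiable generics for $K$ and controls the definable $f$-generics of $B$. Minimality, idempotency, the underlying set of the Ellis group and its group law are then established in turn, by moving types of one factor past types of the other. Bao and Yao \cite{BY} extended the result to algebraic groups with an Iwasawa decomposition, and Yao and Zhang \cite{YZ} to all groups definable over $\Q$, in both cases over arbitrary models. These papers add a lemma placing suitably invariant types infinitesimally close to $B$, and they rely on the same two kinds of generic types. We do not aim at their generality.

Our starting point is that $\tp(g/M)*p_{0}$ depends only on the first column $(a,c)$ of $g$. Indeed, when $a\neq 0$ it depends only on the type of $c/a$ and on the cosets of $a$ modulo $n$th powers. With these two data as coordinates, the product takes the form
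\[
[\xi,\gamma]*[\eta,\delta]=[\xi,\ \gamma+\kappa(\eta)+\delta]
\]
for an explicit function $\kappa$. This formula replaces the four steps listed above. The group $K$ plays no part in finding the minimal subflow or the Ellis group, and enters only to match our description with that of \cite{PPY}. Beyond basic $p$-adic algebra, we use just quantifier elimination and the definability of types, and the latter is already needed to define $*$.

Several ingredients are borrowed. The type $p_{0}$ is from \cite{PPY}, and our Lemma \ref{borel} is an explicit form of Lemma 2.10 there, proved by the dominant term method of Lemma 2.1 there. Matrix products related to that in Proposition \ref{table} occur in Lemmas 3.5 and 4.5 of the same paper. Lower unipotent matrices replace the compact factor in Kirk's study of $SL(2,{\mathbb C}((t)))$ \cite{Kirk}; see also Jagiella \cite{Jagiella} for $SL(2,-)$ over $NIP$ fields. Our coordinates are the $p$-adic counterpart of the description in \cite{GPPI} of the real minimal flow, as the nonalgebraic types on a double cover of the projective line. What we add is the multiplication table and the deduction of the theorem from it.

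As for notation, $\K$ is a saturated elementary extension of $M$ and $v$ is its valuation. The letter $F$ always denotes a small field with $M\subseteq F\subseteq\K$. An element $\varepsilon\in\K$ is {\em $F$-infinitesimal} if $v(\varepsilon)>v(a)$ for all $a\in F^{*}$. Such elements are closed under sums, products, and multiplication by elements of $F$. {\em Infinitesimal} means $M$-infinitesimal, and $y\ll x$ means that $x\neq 0$ and $y/x$ is infinitesimal.

The rest of this section lists the results that we quote. Section 2 contains the lemmas on types, Section 3 the proof of the theorem, and Section 4 the application to the projective line.

\subsection{Topological dynamics}

A {\em flow} is an action of a discrete group by homeomorphisms on a compact Hausdorff space. A {\em subflow} is a nonempty closed invariant subset, and it is {\em minimal} if each of its orbits is dense in it. A flow is {\em proximal} if any two points are carried to a common limit by some net of group elements.

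The {\em enveloping semigroup} of a flow is the pointwise closure of the set of maps given by group elements. If $\cM$ is a minimal subflow of this semigroup and $u\in\cM$ is an idempotent, then $u\cM$ is a group. Its isomorphism type depends on neither choice, and is called the {\em Ellis group} \cite{Ellis}.

\subsection{Model theory}

\begin{Fact}\label{facts}
(i) (Hensel's lemma.) For each $n\geq 1$, the group $(\Q^{*})^{n}$ of $n$th powers is open and of finite index in $\Q^{*}$.
\newline
(ii) (Macintyre \cite{Macintyre}.) The relation $v(x)\leq v(y)$ is definable in $M$, and $Th(M)$ eliminates quantifiers once predicates for the sets of $n$th powers are added to the ring language.
\newline
(iii) (Delon \cite{Delon}.) Every complete type over $M$ is definable.
\end{Fact}

By (iii), a type $s$ over $M$ has a canonical extension $s|F$ to $F$, its heir, which has the same defining scheme.

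\begin{Rmk}\label{heir}
Let $f$ be a polynomial over $M$. If $s(x)$ says that $f(x)$ is infinitesimal, then $s|F$ says that $f(x)$ is $F$-infinitesimal.
\end{Rmk}
\begin{proof}
Every instance over $M$ of the formula $z\neq 0\rightarrow v(f(x))>v(z)$ is in $s$, so every instance over $F$ is in $s|F$.
\end{proof}

Let $H$ be one of $G,B,K$. For $r,s\in S_{H}(M)$ put $r*s=\tp(gg'/M)$, where $g\models r$ and $g'\models s|F$ for some (any) $F\supseteq M(g)$. The following is the standard setting for a model over which all types are definable.

\begin{Fact}[\cite{Newelski}, \cite{GPPII}]\label{semigroup}
The operation $*$ is associative, is continuous in its left argument, and extends the action of $H(M)$. It makes $S_{H}(M)$ the enveloping semigroup of the flow $(H(M),S_{H}(M))$. Any minimal subflow of $S_{H}(M)$ is the universal minimal definable $H(M)$-flow.
\end{Fact}

In particular, the closure of the $H(M)$-orbit of $s$ is $S_{H}(M)*s$.

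\section{The building blocks}

\subsection{Cosets of powers and $1$-types}

Let $A=\varprojlim\Q^{*}/(\Q^{*})^{n}$, {\em written additively}. We have $\Q^{*}=p^{\z}\times\Z^{*}$, and the groups $(\Z^{*})^{n}$ form a basis of open subgroups of the profinite group $\Z^{*}$. Hence
\[
A\cong\hat\z\times\Z^{*}.
\]
As $\Q^{*}/(\Q^{*})^{n}$ is finite, it equals $\K^{*}/(\K^{*})^{n}$. So there is a natural homomorphism $\chi:\K^{*}\to A$, and we also put $\chi(0)=\infty$. For $\gamma\in A$ the condition $\chi(x)=\gamma$ is a partial type over $M$. Any finite part of it is satisfied by a whole coset of some $(\K^{*})^{n}$, so has solutions of arbitrarily large and of arbitrarily small valuation. By saturation the same holds for the whole condition. In particular $\chi$ maps $\K^{*}$ onto $A$.

\begin{Lemma}\label{chi}
(i) If $y\ll x$, then $v(x+y)=v(x)$ and $\chi(x+y)=\chi(x)$.
\newline
(ii) The type of a tuple $a$ over $F$ is determined by the values $\chi(f(a))$, for $f$ a polynomial over $F$.
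\newline
(iii) If $x\in F\setminus M$ and $\varepsilon$ is $F$-infinitesimal, then $\tp(x+\varepsilon/M)=\tp(x/M)$.
\end{Lemma}
\begin{proof}
(i) The element $1+y/x$ has valuation $0$, and by Fact \ref{facts}(i) it is an $n$th power for every $n$.

(ii) The value $\chi(f(a))$ decides whether $f(a)$ is zero and whether it is an $n$th power. Apply Fact \ref{facts}(ii).

(iii) Let $f$ be a nonzero polynomial over $M$. Its roots in $\K$ lie in $M$, since $M\prec\K$, so $f(x)\in F^{*}$. The difference $f(x+\varepsilon)-f(x)$ is a polynomial in $\varepsilon$ over $F$ without constant term, so is $F$-infinitesimal. Thus $\chi(f(x+\varepsilon))=\chi(f(x))$ by (i), and (ii) applies.
\end{proof}

\subsection{Types on the Borel subgroup}

We write
\[
h(a,b)=\begin{bmatrix} a& b\\ 0& a^{-1}\end{bmatrix},\qquad
\ell(x)=\begin{bmatrix} 1& 0\\ x& 1\end{bmatrix}.
\]
For $\gamma\in A$, let $\Sigma_{\gamma}(F)$ be the following partial type of a matrix $h(\alpha,\beta)$:
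\[
\alpha\text{ is $F$-infinitesimal},\qquad v(\beta)<-n\,v(\alpha)\text{ for all }n\in\N,\qquad \chi(\alpha)=\chi(\beta)=\gamma .
\]
It is consistent, as we can choose first $\alpha$ and then $\beta$.

\begin{Lemma}\label{borel}
(i) $\Sigma_{\gamma}(M)$ axiomatizes a complete type $p_{\gamma}\in S_{B}(M)$, and $\Sigma_{\gamma}(F)$ axiomatizes $p_{\gamma}|F$.
\newline
(ii) If $h(a,b)\in B(F)$ and $h(\alpha,\beta)\models p_{\gamma}|F$, then $h(a,b)h(\alpha,\beta)\models p_{\chi(a)+\gamma}|F$.
\end{Lemma}
\begin{proof}
Let $h(\alpha,\beta)$ satisfy $\Sigma_{\gamma}(F)$. For $c\in F$ and integers $k,l$,
\begin{equation}\label{small}
c\,\alpha^{k}\beta^{-l}\text{ is infinitesimal if $l>0$, or if $l=0$ and $k>0$,}
\end{equation}
because in these cases $v(\alpha^{k}\beta^{-l})\geq v(\alpha)$.

(i) Let $f$ be a nonzero polynomial in two variables over $F$. Among the nonzero terms $c_{ij}\alpha^{i}\beta^{j}$ of $f(\alpha,\beta)$, take the one with $j$ greatest and, subject to this, $i$ least. By (\ref{small}) every other term is $\ll$ this one. So $\chi(f(\alpha,\beta))=\chi(c_{ij})+(i+j)\gamma$, and $\Sigma_{\gamma}(F)$ is complete over $F$ by Lemma \ref{chi}(ii). It is implied by $p_{\gamma}|F$, by Remark \ref{heir}.

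(ii) The product is $h(a\alpha,a\beta+b\alpha^{-1})$. By (\ref{small}) we have $b\alpha^{-1}\ll a\beta$, so $v$ and $\chi$ take the same values at $a\beta+b\alpha^{-1}$ as at $a\beta$. Now $a\alpha$ is $F$-infinitesimal, $v(a\beta)<-n\,v(a\alpha)$ for all $n$ by (\ref{small}) again, and $\chi(a\alpha)=\chi(a\beta)=\chi(a)+\gamma$.
\end{proof}

The type called $p_{0}$ in \cite{PPY} is that of $h(\alpha,\beta)$, where $\alpha$ is infinitesimal, $\beta^{-1}$ is $M(\alpha)$-infinitesimal, and both are nonzero $n$th powers for all $n$. So it is our $p_{\gamma}$ for $\gamma=0$.

\begin{Cor}\label{J}
$\cJ=\{p_{\gamma}:\gamma\in A\}$. It is a minimal $B(M)$-flow, and $\gamma\mapsto p_{\gamma}$ is an isomorphism from $A$ to $(\cJ,*)$.
\end{Cor}
\begin{proof}
Lemma \ref{borel}(ii) gives $\tp(h(a,b)/M)*p_{\gamma}=p_{\chi(a)+\gamma}$. As $\chi$ is onto, the orbit closure $S_{B}(M)*p_{\gamma}$ equals $\{p_{\delta}:\delta\in A\}$ for every $\gamma$. Also $p_{\delta}*p_{\gamma}=p_{\delta+\gamma}$, and the $p_{\gamma}$ are distinct by definition.
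\end{proof}

\section{$SL(2,\Q)$}

\subsection{The minimal subflow and its multiplication table}

Let $X$ be the space of nonalgebraic $1$-types over $M$, that is, types of elements of $\K\setminus M$. For $\xi\in X$ and $x\models\xi$ put $\ell(\xi)=\tp(\ell(x)/M)$. Define
\[
[\xi,\gamma]=\ell(\xi)*p_{\gamma},\qquad \cM=\{[\xi,\gamma]:\xi\in X,\ \gamma\in A\}.
\]
If $g\in G(\K)$ has first column $(a,c)$ with $a\neq 0$, we call $c/a$ the {\em slope} of $g$. The matrix $\ell(x)h(\alpha,\beta)$ has slope $x$ and top left entry $\alpha$. So the type $[\xi,\gamma]$ determines both $\xi$ and $\gamma$.

Let $Y\subseteq S_{G}(M)$ be the set of types of matrices whose slope is defined and is not in $M$. Equivalently, the two entries of the first column are linearly independent over $M$. From the second description, $Y$ is closed and $G(M)$-invariant.

\begin{Lemma}\label{column}
Suppose that $g\in G(\K)$ has top left entry $a$ and that its slope realizes $\xi\in X$. Then for all $\gamma\in A$,
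\[
\tp(g/M)*p_{\gamma}=[\xi,\ \chi(a)+\gamma].
\]
Consequently $\cM=Y*p_{0}$, and $\cM$ is a subflow of $S_{G}(M)$.
\end{Lemma}
\begin{proof}
If $x$ is the slope of $g$ and $(a,b)$ is its first row, then $g=\ell(x)h(a,b)$. The formula is now Lemma \ref{borel}(ii) with $F=M(g)$. Since $x\in\K\setminus M$ and $a\in\K^{*}$ can be chosen freely, we get $\cM=Y*p_{0}$. This is a subflow because $s\mapsto s*p_{0}$ is continuous and commutes with the action of $G(M)$.
\end{proof}

For $\eta\in X$ and $y\models\eta$, put $\kappa(\eta)=0$ if $y$ is infinitesimal, and $\kappa(\eta)=\chi(y)$ otherwise.

\begin{Prop}\label{table}
For all $\xi,\eta\in X$ and $\gamma,\delta\in A$,
\[
[\xi,\gamma]*[\eta,\delta]=[\xi,\ \gamma+\kappa(\eta)+\delta].
\]
\end{Prop}
\begin{proof}
Take $x\models\xi$, then $h(\alpha,\beta)\models p_{\gamma}|M(x)$, then $\ell(y)\models\ell(\eta)|M(x,\alpha,\beta)$. By associativity the left hand side is $\tp(g/M)*p_{\delta}$, where $g=\ell(x)h(\alpha,\beta)\ell(y)$. The first column of $g$ is
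\[
\begin{bmatrix} a\\ xa+y/\alpha\end{bmatrix},\qquad\text{where } a=\alpha+\beta y .
\]
If $y$ is infinitesimal, then it is $M(x,\alpha,\beta)$-infinitesimal by Remark \ref{heir}, so $\beta y\ll\alpha$. Otherwise $v(y)$ is bounded above by an integer, and as $\alpha/\beta$ is infinitesimal, $\alpha\ll\beta y$. In both cases Lemma \ref{chi}(i) gives
\[
a\neq 0,\qquad \chi(a)=\gamma+\kappa(\eta),\qquad v(a)\leq v(\beta y).
\]
The slope of $g$ is $x+\varepsilon$ with $\varepsilon=y/(\alpha a)$, and
\[
v(\varepsilon)\geq -v(\alpha)-v(\beta)>v(\alpha).
\]
So $\varepsilon$ is $M(x)$-infinitesimal, and the slope realizes $\xi$ by Lemma \ref{chi}(iii). Now apply Lemma \ref{column}.
\end{proof}

\begin{Theorem}\label{minimal}
$\cM$ is a minimal subflow of $(G(M),S_{G}(M))$. Its idempotents are the types $[\xi,-\kappa(\xi)]$, for $\xi\in X$.
\end{Theorem}
\begin{proof}
$\cM$ is a subflow by Lemma \ref{column}. Proposition \ref{table} shows that $\cM*m=\cM$ for every $m\in\cM$, so the orbit closure $S_{G}(M)*m$ is all of $\cM$. It also shows that $[\xi,\gamma]$ is idempotent exactly when $\gamma+\kappa(\xi)=0$.
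\end{proof}

We now identify $\cM$ with the flow of \cite{PPY}. Recall that $q_{0}\in\cI$ is the type of a matrix $t$ such that $t-1$ has infinitesimal entries. Such a type exists: by compactness of $K(M)$, any type in $\cI$ is infinitesimally close to a point of $K(M)$, and we can translate by the inverse of that point.

\begin{Theorem}\label{IJ}
(i) $\cI*\cJ=\cM$.
\newline
(ii) There is $\xi_{0}\in X$ with $\kappa(\xi_{0})=0$ such that $q_{0}*p_{\gamma}=[\xi_{0},\gamma]$ for all $\gamma\in A$. In particular $q_{0}*p_{0}$ is an idempotent of $\cM$.
\end{Theorem}
\begin{proof}
(i) Let $\xi\in X$ and $x\models\xi$. Put $k=\ell(x)$ if $v(x)\geq 0$, and $k=\left[\begin{smallmatrix} 1/x& -1\\ 1& 0\end{smallmatrix}\right]$ otherwise. Then $k\in K(\K)$, and its first column is $(a,ax)$ with $a\in M(x)^{*}$. Let $t\models q_{0}|M(x)$, so that $\tp(kt/M)\in S_{K}(M)*q_{0}=\cI$. By Remark \ref{heir}, the first column of $kt$ is $(a+\varepsilon_{1},ax+\varepsilon_{2})$, where $\varepsilon_{1},\varepsilon_{2}$ are $M(x)$-infinitesimal. Its slope differs from $x$ by the $M(x)$-infinitesimal $(\varepsilon_{2}-x\varepsilon_{1})/(a+\varepsilon_{1})$, and so realizes $\xi$ by Lemma \ref{chi}(iii).

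Thus every $\xi\in X$ is the type of the slope for some member of $\cI\cap Y$. In particular $\cI\cap Y$ is nonempty. It is closed and $K(M)$-invariant, so $\cI\subseteq Y$ by minimality of $\cI$. Lemma \ref{column} and Corollary \ref{J} now give $\cI*\cJ=\cM$.

(ii) We have just seen that $q_{0}\in Y$. A realization of $q_{0}$ has infinitesimal slope, and its top left entry $a$ has $\chi(a)=0$ by Lemma \ref{chi}(i). Apply Lemma \ref{column} and Theorem \ref{minimal}.
\end{proof}

\subsection{The Ellis group}

\begin{Theorem}\label{ellis}
The Ellis group of $(G(M),S_{G}(M))$ is isomorphic to $\hat\z\times\Z^{*}$. The copy of it with identity $q_{0}*p_{0}$ is $q_{0}*\cJ$, and $r\mapsto q_{0}*r$ is an isomorphism from $(\cJ,*)$ onto this copy.
\end{Theorem}
\begin{proof}
Let $u=[\xi,-\kappa(\xi)]$ be any idempotent of $\cM$. By Proposition \ref{table},
\[
u*\cM=\{[\xi,\gamma]:\gamma\in A\},
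\]
and the bijection $\gamma\mapsto[\xi,\gamma-\kappa(\xi)]$ from $A$ to $u*\cM$ is a homomorphism. This proves the first assertion. For $u=q_{0}*p_{0}$ this bijection is $\gamma\mapsto q_{0}*p_{\gamma}$, by Theorem \ref{IJ}(ii). The second assertion follows by Corollary \ref{J}.
\end{proof}

\begin{Rmk}
Every proper normal subgroup of $SL(2,\K)$ is central, so has unbounded index. Hence $G=G^{00}=G^{000}$, while the Ellis group is infinite. This is the counterexample to Newelski's conjecture found in \cite{PPY}.
\end{Rmk}

\section{The action on types of the projective line}

Give the point $[1:x]$ of $\pp^{1}$ the coordinate $x$. Then $X$ is the space of nonalgebraic types in $S_{\pp^{1}}(M)$, and so is a $G(M)$-flow. The slope of $g$ is the coordinate of $g\cdot[1:0]$. Hence the map $\sigma:\cM\to X$ taking $[\xi,\gamma]$ to $\xi$ is continuous, equivariant and onto. We recover Corollary 4.8 of \cite{PPY}.

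\begin{Cor}
The $SL(2,\Q)$-flow $X$ is minimal and proximal.
\end{Cor}
\begin{proof}
It is minimal as an image of $\cM$. Fix $\xi\in X$ and a net $(g_{i})$ in $G(M)$ converging to $[\xi,0]$ in $S_{G}(M)$. By Proposition \ref{table}, for every $\eta\in X$,
\[
g_{i}\eta=\sigma(g_{i}[\eta,0])\longrightarrow\sigma([\xi,0]*[\eta,0])=\xi .\qedhere
\]
\end{proof}

Zhang \cite{Zhang} has shown that $X$ is strongly proximal and is the universal minimal proximal definable flow, which answers Question 4.9 of \cite{PPY}. Our coordinates exhibit the universal minimal definable flow as a skew product over it.

\begin{Rmk}
The map $[\xi,\gamma]\mapsto(\xi,\gamma)$ is a homeomorphism from $\cM$ to $X\times A$. If $g\in SL(2,\Q)$ has first row $(a,b)$, and $x\models\xi$, then
\[
g\,[\xi,\gamma]=[g\xi,\ \chi(a+bx)+\gamma].
\]
\end{Rmk}
\begin{proof}
The type of the slope, and the coset of the top left entry modulo $n$th powers, depend continuously on a type in $Y$. So the map is a continuous bijection between compact Hausdorff spaces. The formula is Lemma \ref{column} applied to $g\ell(x)$.
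\end{proof}

\end{document}
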